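\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\La}{\Lambda}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Cc}{{\mathbb C}}

\begin{document}
\title{A Short Proof of the Ulanovskii--Zlotnikov Theorem on Space--Time Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ulanovskii and Zlotnikov characterized the uniformly discrete sets $\La$ for which the samples $(f\ast\varphi_u)(\lambda)$, $\lambda\in\La$, $u\in I$, stably determine a signal $f$ of any prescribed bandwidth. We prove their theorem directly in $L^2$, without passing through sampling in Bernstein spaces.
\end{abstract}

\section{Introduction}

In {\it space--time sampling}, a signal $f$ evolves by convolution with a kernel $\varphi_u$, and sensors placed on a discrete set $\La$ record it while the time $u$ runs over an interval $I$. One wants to know which sets $\La$ permit stable recovery of $f$. The model case is heat diffusion, see \cite{lv} and \cite{g}. The wider subject of dynamical sampling is surveyed in \cite{survey}.

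Our signals belong to the Paley--Wiener spaces
$$
PW_\sigma:=\{f\in L^2(\R):\hat f=0\mbox{ a.e. outside }[-\sigma,\sigma]\},\qquad
\hat f(t):=\int_\R e^{-itx}f(x)\,dx.
$$
The set $\La\subset\R$ is uniformly discrete (u.d.): the distances between its points are bounded below by some $\delta>0$. Stable recovery is expressed by the inequality
\begin{equation}\label{ss}
A\|f\|_2^2\leq\int_I\sum_{\lambda\in\La}|(f\ast\varphi_u)(\lambda)|^2\,du,\qquad f\in PW_\sigma.
\end{equation}

Lu and Vetterli \cite{lv} found that, for the heat kernel, (\ref{ss}) fails on every arithmetic progression of sub-Nyquist density. Aldroubi et al.\ \cite{g} showed that a stable sampling set cannot have arbitrarily long gaps. Ulanovskii and Zlotnikov \cite{uz} then proved that, after passing to limits of translates, there are no other obstructions.

To formulate their result, we say that the translates $\La-x_n$ {\it converge weakly} to a u.d.\ set $\La^\ast$, possibly empty, if for all $R,\varepsilon>0$ the inclusions
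$$
(\La-x_n)\cap(-R,R)\subset\La^\ast+(-\varepsilon,\varepsilon),\qquad
\La^\ast\cap(-R,R)\subset\La-x_n+(-\varepsilon,\varepsilon)
$$
hold once $n$ is large. Let $W(\La)$ be the family of all such limits. The condition on $\La$ is:

\medskip
($\alpha$) Each $\La^\ast\in W(\La)$ is non-empty and is contained in no progression $b+(1/a)\Z$, $a>0$, $b\in\R$.
\medskip

As in \cite{uz}, the function $\varphi_u(x)$ is continuous in $(x,u)$, and $\Phi_u:=\hat\varphi_u$. The interval $I$ is bounded. (This is implicit in \cite{uz}, and the theorem is false without it, see Section 3.2.) The class $\mathcal C$ of \cite{uz} consists of the kernels with the following properties:

\medskip
($\beta$) $|\varphi_u(x)|\leq C/(1+x^4)$ for all $x\in\R$, $u\in I$;

($\gamma$) $\|\varphi_u-\varphi_{u'}\|_1\leq C|u-u'|$ for all $u,u'\in I$;

($\zeta$) the functions $\varphi_u$ are real and even;

($\eta$) the functions $\Phi_u$, $u\in I$, have no common real zero;

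($\theta$) the functions $\Phi_u''+w\Phi_u$, $u\in I$, span a dense subspace of $L^2(0,\sigma)$ whenever $w\in\Cc$ and $\sigma>0$.
\medskip

\noindent Note that ($\theta$) forces $I$ to have positive length.

\begin{theorem}[\cite{uz}]\label{t1}
Let $\La\subset\R$ be u.d.\ and let $\{\varphi_u,u\in I\}\in\mathcal C$. Then {\rm(a)} and {\rm(b)} are equivalent:

{\rm(a)} For each $\sigma>0$, inequality {\rm(\ref{ss})} holds with some $A=A(\sigma)>0$;

{\rm(b)} Condition {\rm($\alpha$)} holds for $\La$.
\end{theorem}

The proof in \cite{uz} first establishes a sup-norm version of the theorem in Bernstein spaces, by Beurling's method of weak limits \cite{b}. It then uses ($\gamma$) to replace the supremum over $u$ by an integral. Finally, in its most technical part, it transfers sampling inequalities from Bernstein to Paley--Wiener spaces and back. The planar result in \cite{z} follows the same route. The sup-norm is useful because one can center a function at a point where it is nearly maximal, and this keeps the limit from vanishing.

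Here we find a suitable center in $L^2$ by a single integration. After centering and scaling, the function has the form $1+zq(z)$, where $q$ lies in a fixed ball of $PW_\sigma$. The ball is weakly compact, and a limit of this form cannot vanish identically. For the converse, one test function covers both long gaps and progressions. Thus the sup-norm theorem and both transfer results become unnecessary, and condition ($\gamma$) is never used.

Three ingredients come from \cite{uz} and are proved again below: the division argument in Lemma \ref{l1}, the passage from oddness to periodicity, and the test function of Section 3, whose idea goes back to \cite{lv} (see also \cite{g}). Selecting a good position by averaging is a familiar device elsewhere in analysis; compare Lieb's argument in \cite{lieb} and Kovrijkine's good intervals in \cite{k}.

Apart from basic real and functional analysis, we rely on three classical facts (see \cite{levin} for the first two and \cite{ou}, Lecture 3.4, for the third):
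\begin{itemize}
\item (Paley--Wiener) $PW_\sigma$ coincides with the set of entire functions of exponential type at most $\sigma$ that are square integrable on $\R$. These functions are bounded on $\R$.
\item (Hadamard) A zero-free entire function of exponential type has the form $ce^{\kappa z}$.
\item Every sequence of translates of a u.d.\ set has a weakly convergent subsequence.
\end{itemize}

\section{Space--Time Sampling Away from Progressions}

In this section we show that (b) implies (a). We begin with the information carried by a single sensor. For bounded $g$, the next statement is Lemma 1 of \cite{uz}.

\begin{lemma}\label{l1}
Let $g$ be an entire function of exponential type with $|g(x)|\leq C(1+|x|)$ on $\R$, and let $\mu\in\R$. If $(g\ast\varphi_u)(\mu)=0$ for all $u\in I$, then $g(2\mu-x)=-g(x)$ for all $x\in\R$.
\end{lemma}

\noindent{\bf Proof.} We must show that the even function $E(z):=g(\mu+z)+g(\mu-z)$ vanishes identically. By ($\zeta$),
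$$
\int_\R E(x)\varphi_u(x)\,dx=2(g\ast\varphi_u)(\mu)=0,\qquad u\in I.
$$
If $E$ had no zeros, Hadamard's theorem and evenness would make it a non-zero constant. Then $\Phi_u(0)=0$ for all $u$, contrary to ($\eta$).

So $E(w)=0$ for some $w\in\Cc$. Since $E$ is even, $p(z):=E(z)/(z^2-w^2)$ is an even entire function, also when $w=0$. It has exponential type and is $O(1/|x|)$ on $\R$, so $p\in PW_\sigma$ for some $\sigma>0$. By ($\beta$), the function $(x^2-w^2)\varphi_u(x)$ lies in $L^1\cap L^2$, and Plancherel's theorem gives
$$
0=\int_\R p(x)(x^2-w^2)\varphi_u(x)\,dx=-\frac1\pi\int_0^\sigma\hat p(t)\bigl(\Phi_u''(t)+w^2\Phi_u(t)\bigr)\,dt,\qquad u\in I.
$$
By ($\theta$), the even function $\hat p$ is zero. Hence $E=0$. \hfill$\Box$

\subsection{Proof of Theorem \ref{t1}: (b) implies (a)}

Write
$$
D_f(x):=\int_I|(f\ast\varphi_u)(x)|^2\,du.
$$
Suppose that ($\alpha$) holds but (a) fails for some $\sigma$. Then there are $f_n\in PW_\sigma$ with
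$$
n^2\sum_{\lambda\in\La}D_{f_n}(\lambda)<\|f_n\|_2^2,\qquad n\in\N.
$$

1. We first choose the centers. Put
$$
M_n(x):=\int_\R\left|\frac{f_n(x+s)-f_n(x)}{s}\right|^2ds+n\sum_{\lambda\in\La,\ |\lambda-x|\leq n}D_{f_n}(\lambda).
$$
By Plancherel's theorem, $\|f_n(\cdot+s)-f_n\|_2\leq\min(\sigma|s|,2)\|f_n\|_2$. Integrating in $x$ first, we get
$$
\int_\R M_n(x)\,dx\leq\|f_n\|_2^2\int_\R\min\Bigl(\sigma^2,\frac4{s^2}\Bigr)ds+2n^2\sum_{\lambda\in\La}D_{f_n}(\lambda)<K\int_\R|f_n(x)|^2\,dx,
$$
where $K:=8\sigma+2$. Hence $M_n(x_n)<K|f_n(x_n)|^2$ at some point $x_n$. In particular $f_n(x_n)\neq0$, and after multiplying $f_n$ by a constant we have $f_n(x_n)=1$ and $M_n(x_n)<K$. The first term of $M_n(x_n)$ and the Paley--Wiener theorem give
\begin{equation}\label{q}
f_n(x_n+z)=1+zq_n(z),\qquad q_n\in PW_\sigma,\quad\|q_n\|_2^2<K.
\end{equation}
The second term gives
\begin{equation}\label{small}
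D_{f_n}(\lambda)<K/n,\qquad\lambda\in\La,\quad|\lambda-x_n|\leq n.
\end{equation}

2. Along a subsequence, $q_n$ converges weakly in the Hilbert space $PW_\sigma$ to some $q$, and $\La-x_n$ converges weakly to some $\La^\ast\in W(\La)$. The function
$$
g(z):=1+zq(z)
$$
has exponential type, $|g(x)|\leq C(1+|x|)$ on $\R$, and $g(0)=1$.

Let $\mu\in\La^\ast$, and take $\lambda_n\in\La$ with $\mu_n:=\lambda_n-x_n\to\mu$. For each $u\in I$, the functions $s\varphi_u(\mu_n-s)$ tend to $s\varphi_u(\mu-s)$ in the norm of $L^2(\R)$, by ($\beta$) and dominated convergence. So, by (\ref{q}),
$$
(f_n\ast\varphi_u)(\lambda_n)=\Phi_u(0)+\int_\R q_n(s)\,s\varphi_u(\mu_n-s)\,ds\longrightarrow(g\ast\varphi_u)(\mu).
$$
Fatou's lemma and (\ref{small}) yield $D_g(\mu)=0$. Since $(g\ast\varphi_u)(\mu)$ is continuous in $u$, again by dominated convergence, it vanishes for every $u\in I$. Lemma \ref{l1} now gives
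\begin{equation}\label{odd}
g(2\mu-x)=-g(x),\qquad x\in\R,\quad\mu\in\La^\ast.
\end{equation}

3. By ($\alpha$), there is a point $\nu\in\La^\ast$. From (\ref{odd}) we get $g(\nu)=0\neq g(0)$ and
$$
g(x+2\mu-2\nu)=-g(2\nu-x)=g(x),\qquad x\in\R,\quad\mu\in\La^\ast.
$$
The periods of a non-constant continuous function on $\R$ form a proper closed subgroup of $\R$, so they all lie in $T\Z$ for some $T>0$. Thus $\La^\ast\subset\nu+(T/2)\Z$, which contradicts ($\alpha$). \hfill$\Box$

\section{Space--Time Sampling Near a Progression}

It remains to show that (a) fails when ($\alpha$) does. We use a slowly damped sine wave. As the damping is removed, its norm tends to infinity while the right side of (\ref{ss}) stays bounded. In this section, the constants $C$ depend only on $\delta$ and on the constant in ($\beta$).

\subsection{Proof of Theorem \ref{t1}: (a) implies (b)}

1. Suppose that (a) holds and that some $\La^\ast\in W(\La)$, empty or not, is contained in $b+(1/a)\Z$. As $W(\La)$ is translation invariant, we can take $b=0$. Put $\omega:=\pi a$ and $A:=A(\omega+1)$.

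Let $0<\varepsilon<1$ and $R:=\varepsilon^{-2}$. By the definition of a weak limit, some translate $\La'$ of $\La$ satisfies
\begin{equation}\label{near}
|\sin\omega\lambda|\leq\varepsilon,\qquad\lambda\in\La',\quad|\lambda|<R.
\end{equation}
The space $PW_{\omega+1}$ is translation invariant, so (\ref{ss}) holds on it for $\La'$ with the same $A$. We shall apply this to
$$
f_\varepsilon(x):=h(x)\sin\omega x\in PW_{\omega+1},\qquad h(x):=\frac{\sin\varepsilon x}{\varepsilon x}=\int_0^1\cos(\varepsilon tx)\,dt.
$$
Note that $|h(x)|\leq1$, $|h'(x)|\leq\varepsilon$ and $|xh(x)|\leq1/\varepsilon$ on $\R$.

2. Since $\varphi_u$ is even, its convolution with $\sin\omega x$ equals $\Phi_u(\omega)\sin\omega x$. Therefore
$$
|(f_\varepsilon\ast\varphi_u)(x)-h(x)\Phi_u(\omega)\sin\omega x|\leq\int_\R|h(x-s)-h(x)|\,|\varphi_u(s)|\,ds\leq C\varepsilon.
$$
By (\ref{near}), it follows that $|(f_\varepsilon\ast\varphi_u)(\lambda)|\leq C\varepsilon$ for $\lambda\in\La'$, $|\lambda|<R$. For the remaining points we use
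$$
|x|\,|(f_\varepsilon\ast\varphi_u)(x)|\leq\int_\R(|x-s|+|s|)\,|h(x-s)|\,|\varphi_u(s)|\,ds\leq\frac C\varepsilon.
$$

3. The points of $\La'$ are at least $\delta$ apart, so for every $u\in I$,
$$
\sum_{\lambda\in\La'}|(f_\varepsilon\ast\varphi_u)(\lambda)|^2\leq\sum_{\lambda\in\La',\,|\lambda|<R}C\varepsilon^2+\sum_{\lambda\in\La',\,|\lambda|\geq R}\frac{C}{\varepsilon^2\lambda^2}\leq C\Bigl(\varepsilon^2R+\frac1{\varepsilon^2R}\Bigr).
$$
Since $\varepsilon^2R=1$, inequality (\ref{ss}) gives $A\|f_\varepsilon\|_2^2\leq C|I|$ for all $\varepsilon\in(0,1)$. But $f_\varepsilon(x)\to\sin\omega x$ as $\varepsilon\to0$, so $\|f_\varepsilon\|_2\to\infty$ by Fatou's lemma. This contradiction completes the proof of Theorem \ref{t1}. \hfill$\Box$

\subsection{A remark on the interval $I$}

Section 2 applies to unbounded intervals as well. The finiteness of $|I|$ enters only in the last step above, and it is also used in Section 3 of \cite{uz}. To see that it is needed, take $I=\R$, $\La=\Z$ and $\varphi_u(x)=\exp(-(2+\sin u)x^2)$. This is a Lipschitz reparametrization of the Gaussian example of \cite{uz}, and it has properties ($\beta$)--($\theta$). A non-zero $f\in PW_\sigma$ is not periodic, so by Lemma \ref{l1} some sample $(f\ast\varphi_u)(k)$, $k\in\Z$, is non-zero. The samples are continuous and periodic in $u$, so the right side of (\ref{ss}) is infinite. Thus (a) holds trivially, while (b) fails.

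\end{document}
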